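\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\renewcommand{\H}{\mathcal H}
\renewcommand{\AA}{\mathfrak A}
\newcommand{\hg}{\hat\gamma}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}

\title{Smooth Localization and the JLO Classes\\ of Superconformal Nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a superconformal net and a Ramond representation $\pi_R$, Carpi, Hillier and Longo attached JLO cocycles $\tau_\rho$ to the localized endomorphisms $\rho$ of the even subnet. They separated these cocycles under disjointness assumptions, mostly for automorphisms. We prove that every sector of finite statistical dimension of a local conformal net has a representative which leaves the smooth vectors of the conformal Hamiltonian unchanged. For the semigroup of such endomorphisms we classify the JLO classes, even and odd, with no automorphism or disjointness assumption: $[\tau_\rho]=[\tau_\sigma]$ if and only if $\pi_R\circ\rho$ and $\pi_R\circ\sigma$ have the same signed multiplicities, and these multiplicities are index pairings. In the completely rational case, the classes from all Ramond representations determine every sector not fixed by the dual of the grading.
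\end{abstract}

\section{Introduction}

In a Ramond representation $\pi_R$ of a superconformal net $\A$, the supercharge $Q=G_0$ plays the role of a Dirac operator. Following the programme of \cite{Lon}, one would like to recover the sectors of the even subnet $\B=\A^\gamma$ from the index theory of $Q$.

Carpi, Hillier and Longo \cite{CHL} set up a framework for this. To a family $\Delta$ of localized endomorphisms of $\B$ they associate a locally convex algebra $\AA_\Delta$ and JLO cocycles $\tau_\rho$, $\rho\in\Delta$. Their main results \cite[Thms.~5.3, 5.6]{CHL} separate $[\tau_\sigma]$ from the other classes $[\tau_\rho]$ under two conditions. The representations $\pi_R\circ\rho$ have to be disjoint from $\pi_R\circ\sigma$, and either $\sigma$ has to be an automorphism or $Q$ has to have nonzero index. They show that equivalent endomorphisms give the same class if they are ``differentiably transportable'' automorphisms. Whether the other sectors have differentiably transportable representatives is left open there, even for loop groups.

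Later work uses different spectral triples. The Ramond sectors of the $N=2$ super-Virasoro nets are separated in \cite{CHKLX}, each with its own supercharge. The strongest result we know of is due to Carpi and Hillier \cite{CH}. They separate all sectors of a completely rational net admitting a superconformal tensor product, using degenerate representations of a subalgebra of the compact universal C*-algebra of \cite{CCHW}.

Here we keep the algebras and cocycles of \cite{CHL} and treat an arbitrary superconformal net. Call $\rho$ \emph{smooth} if $\pi\circ\rho$ and $\pi$ have the same smooth vectors for every representation $\pi$. Our main analytic result, Theorem \ref{th:loc}, says that every sector of finite statistical dimension has a smooth representative in any prescribed interval. Let $\Delta^\infty$ be the semigroup of all smooth endomorphisms localized inside a fixed interval. To each $\rho\in\Delta^\infty$ and each sector $\nu$ we attach a signed multiplicity $m_\nu(\rho)$ of $\nu$ in $\pi_R\circ\rho$. Theorems \ref{th:even} and \ref{th:odd} then give classes $\kappa_\nu\in K_*(\AA_{\Delta^\infty})$ such that
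\[
\langle[\tau_\rho],\kappa_\nu\rangle=m_\nu(\rho),\qquad
[\tau_\rho]=[\tau_\sigma]\iff m_\nu(\rho)=m_\nu(\sigma)\ \text{ for all }\nu .
\]
In particular $[\tau_\rho]$ is an invariant of the equivalence class of $\rho$. The only assumption is the trace-class condition needed to define the cocycles.

Theorem \ref{th:sectors} describes what this invariant detects. One Ramond representation of the smallest possible dimension determines every sector of finite dimension that is not fixed by the automorphism $\hg$ dual to the grading. For a completely rational net the same holds if all Ramond representations are used.

These restrictions cannot be dropped. The sectors fixed by $\hg$ all have the same class, and a single arbitrary Ramond representation may fail to separate even automorphisms (Section \ref{sec:ex}). If all representatives are admitted, smooth or not, then all classes coincide (Proposition \ref{prop:collapse}). We do not treat the existence of smooth representatives in infinite statistical dimension, and we do not decide the question of differentiable transportability, which our approach avoids.

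Sections \ref{sec:nets} and \ref{sec:ncg} collect preliminaries. Section \ref{sec:smooth} constructs smooth endomorphisms and uses no supersymmetry. Section \ref{sec:coc} gives a criterion for two cocycles to be cohomologous, and Section \ref{sec:pair} shows by index pairings that it is also necessary. Section \ref{sec:ex} treats models.

\section{Superconformal nets}\label{sec:nets}

We use the definitions of \cite[Sect.~2]{CHL}. For intervals of $S^1$, $J\Subset I$ means $\bar J\subset I$.

Let $\B$ be a local conformal net with vacuum vector $\Omega$ and vacuum state $\omega$. \emph{Representations} are locally normal and act on separable spaces. \emph{Endomorphisms} are covariant localized endomorphisms of the universal C*-algebra $C^*(\B)$. Both extend normally to the enveloping von Neumann algebra $W^*(\B)$, and we write $\pi\rho$ for $\pi\circ\rho$.

Let $\mathcal G$ be the universal cover of the M\"obius group and $\alpha$ its action on $C^*(\B)$; $\alpha_t$ denotes rotation by $t$. Each representation $\pi$ has a unique inner implementation $U_\pi$ of $\mathcal G$, whose conformal Hamiltonian $L_0^\pi$ is positive \cite{DFK,Wei}. We put $\D_\pi=C^\infty(L_0^\pi)$. Intertwiners of representations intertwine the $U_\pi$, so they map smooth vectors to smooth vectors.

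An endomorphism $\rho$ localized in $J_0$ has a unitary $\alpha$-cocycle $z_\rho$ with $\rho\alpha_g=\Ad z_\rho(g)\circ\alpha_g\rho$. If $g$ is joined to the identity by a path keeping $\bar J_0$ inside $J_1$, then $z_\rho(g)\in\B(J_1)$.

\begin{lemma}\label{lem:cov}
$U_{\pi\rho}(g)=\pi(z_\rho(g))U_\pi(g)$ for every representation $\pi$.
\end{lemma}

\begin{proof}
By the cocycle identity we may take $g$ near the identity. Write $g=g_1g_2$ with diffeomorphisms $g_1$, localized in some $J_1\Supset J_0$, and $g_2$, localized away from $\bar J_0$. The phases of the local unitaries $U(g_i)$ can be chosen so that $U_\pi(g)=\pi(U(g_1))\pi(U(g_2))$ in all representations simultaneously \cite{Hen}, \cite[Sect.~2.1]{Gui}. Hence $U_{\pi\rho}(g)=\pi\big(\rho(U(g_1))U(g_1)^*\big)U_\pi(g)$. Taking for $\pi$ the vacuum representation identifies $\rho(U(g_1))U(g_1)^*$ with $z_\rho(g)$.
\end{proof}

\begin{definition}
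An element $b\in\B(J)$ is \emph{smooth} if $\pi(b)$ and $\pi(b)^*$ preserve $\D_\pi$ for every $\pi$. An endomorphism $\rho$ is \emph{smooth} if $\D_{\pi\rho}=\D_\pi$ for every $\pi$. A \emph{Cuntz pair} is a pair of isometries with $s_1s_1^*+s_2s_2^*=1$.
\end{definition}

The exponentials $e^{iL(h)}$ of the smeared stress-energy tensor are smooth, as a consequence of the linear energy bounds \cite{GW,TL}, \cite[Sect.~2]{Car}.

Now let $\A$ be a superconformal net with central charge $c>0$ and grading $\gamma$, and let $\B=\A^\gamma$. Except in Section \ref{sec:smooth} we make the

\medskip\noindent\textbf{Standing Assumption.} $(\pi_R,\H_R)$ is an irreducible Ramond representation of $\A$, and $e^{-tL_0^{\pi_R}}$ is trace-class for all $t>0$.

\medskip
In the \emph{even case} $\pi_R$ has a grading $\Gamma$ and restricts to $\pi_{R,+}\oplus\pi_{R,-}$ on $\B$. In the \emph{odd case} it is ungraded. By \cite[Prop.~2.14]{CHL}, the space $\D=\D_{\pi_R}$ carries operators $L_n,G_n$, $n\in\mathbb Z$, with
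\begin{equation}\label{eq:svir}
\begin{gathered}
{}[L_m,L_n]=(m-n)L_{m+n}+\tfrac c{12}(m^3-m)\delta_{m+n,0},\qquad
[L_m,G_n]=(\tfrac m2-n)G_{m+n},\\
[G_m,G_n]_+=2L_{m+n}+\tfrac c3(m^2-\tfrac14)\delta_{m+n,0}.
\end{gathered}
\end{equation}
They obey the energy bounds \cite[Sect.~6]{CKL}
\begin{equation}\label{eq:eb}
\|L_n\psi\|\le C(1+|n|)^{3/2}\|(1+L_0)\psi\|,\qquad
\|G_n\psi\|\le C(1+|n|)\|(1+L_0)\psi\|.
\end{equation}
For a smooth function $f=\sum\hat f(n)e^{in\theta}$ put $L(f)=\sum\hat f(n)L_n$ and $G(f)=\sum\hat f(n)G_n$, so that $Q=G(1)$. For real $f$ these operators are essentially selfadjoint on $\D$. If $f$ is supported in an interval $J\Subset S^1\setminus\{-1\}$, their exponentials are the images under $\pi_R$ of the corresponding elements of $\A(J)$. By rotation covariance, fields supported in any interval $J$ commute with $\pi_R(\B(J'))$.

We fix an interval $I$ and assume, after a rotation, that $-1\in I$. We also fix an odd selfadjoint unitary $a\in\A(J_a)$, where $J_a\Subset I'$. Then $\Ad a$ induces the localized automorphism $\hg$ dual to the grading. One checks on short intervals that $\hg^2=\id$, that $\hg$ commutes with the endomorphisms localized in $I$, and that $\pi_R\hg=\Ad\pi_R(a)\circ\pi_R$.

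\section{Noncommutative geometry}\label{sec:ncg}

Let $(A,(\pi,\H),Q)$ be a $\theta$-summable spectral triple over a unital locally convex $*$-algebra. Put $\delta=[Q,\cdot\,]$ and suppose that $\pi$ is continuous into the Banach algebra $\dom\delta$. The JLO cocycle $\tau$ \cite{JLO} defines a class in the entire cyclic cohomology $HE^*(A)$. Its pairing with a projection $p$ in the even case, or a unitary $u$ in the odd case, is \cite[Thm.~3.3]{CHL}
\begin{equation}\label{eq:index}
\tau(p)=\ind\big(\pi(p)_-Q_+\pi(p)_+\big),\qquad
\tau(u)=\ind\big(P\pi(u)P\big),\quad P=\chi_{[0,\infty)}(Q).
\end{equation}
The JLO formula is additive under direct sums. It changes sign when $(Q,\Gamma)$ is replaced by $(-Q,-\Gamma)$ in the even case, and when $Q$ is replaced by $-Q$ in the odd case.

\begin{lemma}\label{lem:homotopy}
Let $\pi_s:A\to\dom\delta$, $s\in\mathbb R$, be continuous unital representations, commuting with $\Gamma$ in the even case. Suppose that $s\mapsto\pi_s(x)$ is a trigonometric polynomial of degree bounded independently of $x$. Then the JLO class does not depend on $s$.
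\end{lemma}

\begin{proof}
The coefficients are linear combinations of finitely many values $\pi_s(x)$. So the family defines a continuous homomorphism from $A$ to the Banach algebra $C^2([0,2\pi],\dom\delta)$. The evaluation maps of this algebra are $C^1$-homotopic. Such homomorphisms induce the same map in entire cyclic cohomology \cite{Kha}, \cite[Thm.~3.39]{Mey}.
\end{proof}

\section{Smooth endomorphisms of local conformal nets}\label{sec:smooth}

In this section $\B$ is any local conformal net. We write $P_E$ for the spectral projection of the relevant conformal Hamiltonian onto $[0,E]$.

\subsection*{A short-distance estimate}

\begin{lemma}\label{lem:short}
Let $b\in\B(J)$, where $J$ has length at most $\eps\le1$. In every representation $\pi$ and for all $E\ge1$,
\begin{equation}\label{eq:short}
\|P_E(\pi(b)-\omega(b))P_E\|\le CE^{3/2}\eps^{1/2}\|b\|
\end{equation}
with an absolute constant $C$. Moreover, the component of $b\Omega$ of any given energy $n\ge1$ has squared norm at most $\eps\|b\|^2$.
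\end{lemma}

\begin{proof}
The first step adapts an argument of Buchholz \cite{Buc}. Let $\|b\|=1$, and put
\begin{equation}\label{eq:modes}
e_j=\chi_{[j,j+1)}(L_0^\pi),\qquad b_n=\frac1{2\pi}\int_{-\pi}^{\pi}e^{int}\pi(\alpha_t(b))\,dt .
\end{equation}
Then $b_ne_j=e_{j-n}b_n=e_{j-n}\pi(b)e_j$. By locality $\alpha_t(b)$ commutes with $\alpha_s(b^*)$ unless $t-s$ is within $\eps$ of $2\pi\mathbb Z$, so $\|[b_n,b_n^*]\|\le\eps$. This gives the last assertion, because $b_{-n}^*\Omega=0$ for $n\ge1$. It also gives, for $n\ge1$,
\[
\|b_ne_j\|^2=\|e_{j-n}b_nb_n^*e_{j-n}\|\le\|b_ne_{j-n}\|^2+\eps .
\]
Since $e_j=0$ for $j<0$, iterating and taking adjoints yields
\begin{equation}\label{eq:offdiag}
\|e_i\pi(b)e_j\|^2\le\max(i,j)\,\eps,\qquad i\ne j .
\end{equation}

For the diagonal blocks, let $\Lambda_s$ be the M\"obius dilations which fix the midpoint of $J$ and its antipode and contract $J$ for $s>0$. Then $b(s)=\alpha_{\Lambda_s}(b)$ is localized in an interval of length at most $\min(1,2e^{-s})\eps$. The generator $D$ of $U_\pi(\Lambda_s)$ is a combination of $L_{\pm1}$. Hence $De_j=(e_{j-1}+e_{j+1})De_j$ and $\|De_j\|\le C(j+1)$. So \eqref{eq:offdiag} gives
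\[
\Big\|\frac d{ds}\,e_j\pi(b(s))e_j\Big\|=\|e_j[D,\pi(b(s))]e_j\|\le C(j+1)^{3/2}\eps^{1/2}e^{-s/2}.
\]
Every $\sigma$-weak limit point of $b(s)$ as $s\to\infty$ lies in $\bigcap_s\B(\Lambda_sJ)=\mathbb C$, and therefore equals $\omega(b)$. Using local normality and integrating over $s\ge0$, we get $\|e_j(\pi(b)-\omega(b))e_j\|\le C(j+1)^{3/2}\eps^{1/2}$. The Schur test now proves \eqref{eq:short}.
\end{proof}

\subsection*{Changing the charge of low-energy vectors}

Fix concentric intervals $J_0\Subset J_1\Subset J$ and endomorphisms $\rho,\sigma$ localized in $J_0$, with $d(\rho)<\infty$. In a representation $\pi$ put
\[
H=L_0^{\pi\rho}\oplus L_0^{\pi\sigma},\qquad\partial=[H,\cdot\,],
\]
and let $p_1,p_2$ be the projections onto the two summands of $\H_\pi\oplus\H_\pi$. Put $\beta_g(x)=z_\sigma(g)\alpha_g(x)z_\rho(g)^*$. If $\pi(x)$ is regarded as an operator from the first summand to the second, then by Lemma \ref{lem:cov} the map $\beta_g$ is implemented by $U_{\pi\rho}(g)\oplus U_{\pi\sigma}(g)$.

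The elements constructed below depend on a large parameter $E$ but not on $\pi$. The estimates hold in every $\pi$, which we omit from the notation. A quantity is \emph{negligible} if its norm is $O(E^{-m})$ for every $m$.

\begin{lemma}\label{lem:create}
For large $E$ there is $x\in\B(J)$, regarded as an operator from the first summand to the second, such that:
\begin{itemize}
\item[$(1)$] $\|\partial^mx\|\le C_mE^{25+50m}$ for all $m\ge0$;
\item[$(2)$] $x$ differs negligibly from an operator $x'$ which raises the energy by an amount in $[k-E/2,k+E/2]$, for some $k\ge2E$;
\item[$(3)$] $\|P_{E^2}(x^*x-1)P_{E^2}\|\le1/4$ on the first summand.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{The charged factor.} Let $y_0=\int_{\mathcal G}f(g)\beta_g(1)\,dg$, where $f\ge0$ is smooth, has integral one and is supported near the identity. Then $y_0$ is a contraction in $\B(J_1)$, and $y_0\to1$ strongly as the support shrinks. Let $\mathcal E$ be the minimal expectation of $\B(J_1)$ onto $\rho(\B(J_1))$, and put
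\[
b=1-d(\rho)^2\rho^{-1}\mathcal E(1-y_0^*y_0)\in\B(J_1).
\]
The Pimsner--Popa inequality $\mathcal E(z)\ge d(\rho)^{-2}z$ for $z\ge0$ \cite{PP} gives $y_0^*y_0\ge\rho(b)$. We fix $f$ so that $\omega(b)\ge9/10$.

Let $\Lambda$ be the dilation contracting $J_1$ with factor $E^{-8}$, and set $y=\beta_\Lambda(y_0)\in\B(J_1)$. The adjoint action of $\Lambda^{-1}$ on the Lie algebra of $\mathcal G$ has norm $O(E^8)$, and $f$ is smooth, so
\begin{equation}\label{eq:ysmooth}
\|\partial^my\|\le C_mE^{8m}.
\end{equation}
Moreover $1\ge y^*y\ge\rho(\alpha_\Lambda(b))$. We apply \eqref{eq:short} to $\alpha_\Lambda(b)$ in the representation $\pi\rho$ at energy $E^2$, where the error is $O(E^{-1})$. For large $E$ we obtain
\begin{equation}\label{eq:ylower}
7/8\le\|y\psi\|^2\le1\quad\text{for unit vectors }\psi=P_{E^2}\psi .
\end{equation}

\emph{The neutral factor.} Fix an element of $\B(J_1)$ which maps $\Omega$ to a smooth unit vector orthogonal to $\Omega$; such elements are obtained by smearing over small rotations. Dilate it to an element $A$ localized in a subinterval of length $\eta=E^{-50}$. Then $\|A\|\le C$ and $\|L_0A\Omega\|\le C/\eta$. Let $C_1$ be a large constant. By the last assertion of Lemma \ref{lem:short}, the energies below $(C_1\eta)^{-1}$ carry at most a quarter of $\|A\Omega\|^2=1$. By Chebyshev's inequality, so do the energies above $C_1/\eta$. Hence there is an integer $k$ with
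\[
(C_1\eta)^{-1}\le k\le C_1/\eta,\qquad N:=\|e_kA\Omega\|^2\ge\eta/(2C_1).
\]

Let $A_n$ be the modes \eqref{eq:modes} in the representation $\pi\sigma$, and let $|j|,|l|\le E^9$. By locality,
\[
[A_{l-k}^*,A_{j-k}]=\frac1{2\pi}\int_{-\pi}^{\pi}e^{i(j-l)t}\,\pi\sigma(\alpha_t(q_j))\,dt,\qquad
q_j=\frac1{2\pi}\int_{-\eta}^{\eta}e^{i(j-k)r}[A^*,\alpha_r(A)]\,dr .
\]
The element $q_0$ is localized in an interval of length $3\eta$. We have $\|q_0\|\le C\eta$, $\omega(q_0)=N$ and $\|q_j-q_0\|\le CE^9\eta^2$. So \eqref{eq:short} gives
\begin{equation}\label{eq:ccr}
\big\|P_{E^9}\big([A_{l-k}^*,A_{j-k}]-N\delta_{jl}\big)P_{E^9}\big\|\le CE^{14}\eta^{3/2}.
\end{equation}

\emph{Definition of $x$.} Fix a smooth real function $\vartheta$ with $\int\vartheta^2=1$ and with support so close to $0$ that
\[
x=(2\pi N)^{-1/2}\int\vartheta(t)e^{-ikt}\beta_t\big(\sigma(A)y\big)\,dt
\]
lies in $\B(J)$. Integration by parts gives (1). Cutting off the Fourier transform of $\vartheta$ smoothly to $[-E/2,E/2]$ changes $\vartheta$ negligibly in $L^1(\mathbb R)$, which gives (2).

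To prove (3), let $\psi=P_{E^2}\psi$ be a unit vector, and expand
\[
F(t)=\vartheta(t)e^{itH}ye^{-itH}\psi=\sum_je^{ijt}F_j,\qquad|t|\le\pi .
\]
Since $\beta_t(\sigma(A)y)=\sigma(\alpha_t(A))\beta_t(y)$, we have $x\psi=(2\pi/N)^{1/2}\sum_jA_{j-k}F_j$. By \eqref{eq:ysmooth}, $\|H^p\partial_t^mF\|\le C_{m,p}E^{8(m+p)}$. So, at a negligible cost, we may restrict the sum to $|j|\le E^9$ and replace $F_j$ by $F_j'=P_{E^9}F_j$.

The operator $A_{l-k}^*$ lowers the energy by $k-l>E^9$, so it annihilates $F_j'$. Thus
\[
\langle A_{l-k}F_l',A_{j-k}F_j'\rangle=\langle F_l',[A_{l-k}^*,A_{j-k}]F_j'\rangle .
\]
We sum over $j,l$, using \eqref{eq:ccr} and $(\sum\|F_j'\|)^2\le3E^9\sum\|F_j'\|^2$. Uniformly in $\psi$, this gives
\[
\|x\psi\|^2=2\pi\sum_j\|F_j\|^2+O(E^{23}\eta^{1/2})
=\int\vartheta(t)^2\|ye^{-itH}\psi\|^2dt+O(E^{-2}).
\]
Now (3) follows from \eqref{eq:ylower}.
\end{proof}

Since $x^*x$ changes the energy only a little, the fixed precision in (3) can be improved to a negligible error. The result is a unitary which moves the low-energy vectors of the first summand into the second and leaves those of the second in place.

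\begin{lemma}\label{lem:gate}
There are a constant $K$ and, for large $E$, unitaries $w_E\in M_2(\B(J))$ such that $\|\partial^mw_E\|\le C_mE^{Km}$ and the operators
\[
(w_E-1)p_2P_E,\qquad(w_E^*-1)p_2P_E,\qquad p_1w_EP_E
\]
are negligible.
\end{lemma}

\begin{proof}
Take $x,x'$ from Lemma \ref{lem:create}. The operator $h=x'^*x'$ differs negligibly from $x^*x$ and changes the energy by at most $E$. For integers $0\le m\le E-1$ we therefore have
\[
\|(h-1)^mP_E\|=\|(P_{E^2}(h-1)P_{E^2})^mP_E\|\le3^{-m}.
\]
Let $0\le\chi\le1$ be smooth, with $\chi(t)=0$ for $|t-1|\le2/5$ and $\chi(t)=1$ for $|t-1|\ge1/2$. Then $\|\chi(h)P_E\|\le(5/6)^m$. The function $1-\chi$ is smooth with compact support, hence operator Lipschitz. So $\chi(x^*x)P_E$ is negligible.

Choose a real $\phi\in C_c^\infty(\mathbb R)$ with $\phi(t)=t^{-1/2}$ on $[1/2,3/2]$, and set
\[
X=\frac\pi2\,x\,\phi(x^*x),\qquad w_E=\exp\begin{pmatrix}0&-X^*\\X&0\end{pmatrix}.
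\]
The bounds on $\partial^mw_E$ follow from Lemma \ref{lem:create}(1), Fourier inversion for $\phi$, and Duhamel's formula. Since $x'^*P_E=0$, the operator $X^*P_E$ is negligible. Hence so is $(w_E^{\pm1}-1)p_2P_E$, and with it $p_1w_Ep_2P_E$. Finally, $p_1w_Ep_1=\cos|X|$ is a function of $x^*x$ which is bounded by one and vanishes on $[1/2,3/2]$. So $\|p_1w_Ep_1P_E\|\le\|\chi(x^*x)P_E\|$.
\end{proof}

\subsection*{The localization theorem}

\begin{theorem}\label{th:loc}
Let $\B$ be a local conformal net and $J$ an interval.
\begin{itemize}
\item[$(1)$] $\B(J)$ contains a smooth Cuntz pair.
\item[$(2)$] Every endomorphism of finite statistical dimension is equivalent to a smooth endomorphism localized in $J$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\rho,\sigma$ be as above. Take $E_1$ large, and put
\[
E_{n+1}=E_n^{K+2},\qquad w_n=w_{E_n},\qquad W_n=w_n\cdots w_1 .
\]
Being negligible with respect to $E_n$ or to $E_{n+1}$ means the same thing. The Leibniz rule gives $\|\partial^mW_n\|\le C_m(nE_n^K)^m$. So for $\xi\in C^\infty(H)$,
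\begin{equation}\label{eq:growth}
\|H^mW_n\xi\|+\|H^mW_n^*\xi\|\le C_{m,\xi}E_n^{(K+1)m}.
\end{equation}
It follows that $(1-P_{E_{n+1}})W_n\xi$ is negligible. By Lemma \ref{lem:gate}, so is $p_1W_{n+1}\xi$. Thus $W_n\xi$ lies in the range of $p_2P_{E_{n+1}}$ up to a negligible vector. By the same lemma, $W_{n+1}\xi-W_n\xi$ is negligible.

The inequality $\|H^m\zeta\|^2\le\|\zeta\|\|H^{2m}\zeta\|$ and \eqref{eq:growth} show that $H^m(W_{n+1}-W_n)\xi$ is negligible for every $m$. Hence $W_n\xi$ converges in $C^\infty(H)$. In particular $W_n$ converges strongly to an isometry $W\in M_2(\B(J))$ with $p_1W=0$. By local normality, $W$ is the limit in every representation, and it preserves $C^\infty(H)$.

If $\xi=p_2\xi$, then $(W_{n+1}^*-W_n^*)\xi=W_n^*(w_{n+1}^*-1)\xi$ is negligible too. As before, $W_n^*\xi$ converges in $C^\infty(H)$, necessarily to $W^*\xi$. Therefore $WW^*=p_2$, and $W^*$ preserves $C^\infty(H)$. So the second row of $W$ is a Cuntz pair in $\B(J)$, and as a unitary from $\H_\pi\oplus\H_\pi$ to $\H_\pi$ it maps
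\[
\D_{\pi\rho}\oplus\D_{\pi\sigma}\quad\text{onto}\quad\D_{\pi\sigma}\qquad\text{for every }\pi .
\]

Taking $\rho=\sigma=\id$ proves (1). For (2), transport the given endomorphism to an endomorphism $\rho$ localized in $J_0$. Apply the construction to $(\rho,\id)$ and to $(\id,\rho)$, and exchange the two entries of the second row so obtained. This gives unitary rows $S,S'$ which map $\D_{\pi\rho}\oplus\D_\pi$ onto $\D_\pi$ and $\D_{\pi\rho}$, respectively. The unitary $u=SS'^*\in\B(J)$ satisfies $\pi(u)\D_{\pi\rho}=\D_\pi$ for every $\pi$. Hence $\Ad u\circ\rho$ is smooth.
\end{proof}

\section{Spectral triples and cyclic cocycles}\label{sec:coc}

We return to the superconformal net $\A$. Let $\Delta^{\rm all}$ be the set of endomorphisms of $\B$ localized in some $J\Subset I$, and let $\Delta^\infty$ be the subset of smooth ones. The latter is a semigroup and does not depend on $\pi_R$. By Theorem \ref{th:loc} it meets every equivalence class of finite statistical dimension.

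\subsection*{The spectral triples}

For $\id\in\Delta\subset\Delta^{\rm all}$, the algebra of \cite[Def.~4.8]{CHL} is
\[
\AA_\Delta=\{x\in W^*(\B):\ x_\rho:=\pi_R\rho(x)\in\dom\delta\ \text{ for all }\rho\in\Delta\},
\]
with the norms $\|x\|+\|\delta(x_\rho)\|$. We write $\tau_\rho$ for the JLO cocycle of $(\AA_\Delta,(\pi_R\rho,\H_R),Q)$.

We call $\Delta$ \emph{stable} if with $\rho,\sigma$ it contains $\Ad u\circ\rho$ and $s_1\rho(\cdot)s_1^*+s_2\sigma(\cdot)s_2^*$, for all smooth unitaries $u$ and smooth Cuntz pairs $s_1,s_2$ in the algebras $\B(J)$, $J\Subset I$. Both $\Delta^\infty$ and $\Delta^{\rm all}$ are stable.

Let $\mathcal N$ be the $*$-algebra spanned by these smooth unitaries. It contains each of these Cuntz pairs. Indeed $s_1=\sum_is_1s_is_i^*$, and for $\{i,j\}=\{1,2\}$ both operators $s_1s_is_i^*\pm(s_1s_js_1^*+s_2s_2^*)s_j^*$ are smooth unitaries. The same argument applies to $s_2$.

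From now on we omit $\pi_R$ on local elements. Products with unbounded operators are read as sesquilinear forms on $\D$. Since $\D$ is a core for $Q$, a bounded operator $y$ lies in $\dom\delta$ exactly when the form $[Q,y]$ is bounded. A form depending linearly on $x\in\AA_\Delta$ is \emph{controlled} if it is bounded, with norm at most a continuous seminorm of $x$.

\begin{lemma}\label{lem:control}
Let $\Delta$ be stable and $I_1\Subset I$. There is a real $\varphi\in C_c^\infty(I)$, equal to one near $\bar I_1$, such that
\[
[G(\varphi),x_\rho],\qquad G(\varphi)\,b\,(x_\rho-x_\sigma),\qquad G(\varphi)\,b\,[x_\rho,b']
\]
are controlled for all $\rho,\sigma\in\Delta$ and $b,b'\in\mathcal N$.
\end{lemma}

\begin{proof}
Choose $I_1\Subset I_2\Subset I$ and a real $h\in C_c^\infty(I_2)$ with $h'=1$ near $\bar I_1$. Integrating the second relation in \eqref{eq:svir} gives
\[
e^{-irL(h)}Qe^{irL(h)}=G(f_r),\qquad\partial_rf_r=hf_r'-\tfrac12h'f_r,\quad f_0=1 .
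\]
Thus $1-f_r$ is supported in $I_2$, and for small $r$ we have $f_r=e^{-r/2}$ near $\bar I_1$. Fix a small $r>0$ and put
\[
u=e^{irL(h)},\qquad T=Q-u^*Qu=G(1-f_r).
\]
By stability, $[T,x_\rho]=[Q,x_\rho]-u^*[Q,ux_\rho u^*]u$ is controlled for every $\rho\in\Delta$.

Take a smooth Cuntz pair $t_1,t_2$ localized in some $J\Subset I\setminus\bar I_2$. It commutes with $T$. The smooth Cuntz pair $s_1=(t_1+t_2u)/\sqrt2$, $s_2=(t_1-t_2u)/\sqrt2$ then satisfies
\[
2s_2^*Ts_1=T-u^*Tu=G(1-2f_r+f_{2r})=(1-e^{-r/2})^2G(\varphi),
\]
which defines a function $\varphi$ of the required kind. By stability again,
\[
s_2^*\,[T,\,s_1x_\rho s_1^*+s_2x_\sigma s_2^*]\,s_1=(s_2^*Ts_1)x_\rho-x_\sigma(s_2^*Ts_1)
\]
is controlled. So $G(\varphi)x_\rho-x_\sigma G(\varphi)$ is controlled for all $\rho,\sigma\in\Delta$. Hence $[G(\varphi),x_\rho]$ and $G(\varphi)(x_\rho-x_\sigma)$ are controlled.

The latter property persists when $x_\rho-x_\sigma$ is multiplied on the right by a bounded operator. The remaining claims therefore follow from the identities
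\[
b(x_\rho-x_\sigma)=(x_{\Ad b\circ\rho}-x_{\Ad b\circ\sigma})\,b,\qquad
[x_\rho,b']=(x_\rho-x_{\Ad b'\circ\rho})\,b'
\]
for smooth unitaries $b,b'$.
\end{proof}

\subsection*{The cocycles}

Since $Q$ is odd, we have to remember how the odd part of $\A$ acts.

\begin{definition}
A \emph{covariant pair} is a representation $\pi$ of $\B$ together with a selfadjoint unitary $a_\pi$ such that $\pi\hg=\Ad a_\pi\circ\pi$. For $\rho\in\Delta^{\rm all}$ and $\epsilon=\pm1$ we put $R_\epsilon(\rho)=(\pi_R\rho,\epsilon\pi_R(a))$. In the even case we give $R_\epsilon(\rho)$ the grading $\epsilon\Gamma$ and require equivalences to be even.
\end{definition}

Up to equivalence $R_\epsilon(\rho)$ depends only on $[\rho]$, because intertwiners lie in $\B(I)$ and so commute with $a$.

\begin{proposition}\label{prop:equal}
Let $\Delta$ be stable, $\rho_1,\rho_2,\sigma_1,\sigma_2\in\Delta$ and $\epsilon=\pm1$. If $R_+(\rho_1)\oplus R_\epsilon(\rho_2)\simeq R_+(\sigma_1)\oplus R_\epsilon(\sigma_2)$, then
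\[
[\tau_{\rho_1}]+\epsilon[\tau_{\rho_2}]=[\tau_{\sigma_1}]+\epsilon[\tau_{\sigma_2}]\quad\text{in }HE^*(\AA_\Delta).
\]
\end{proposition}

\begin{proof}
The equivalence need not have a bounded commutator with $Q$. We use instead a homotopy modelled on the relation $[1]=2[1]$ in the K-theory of $\mathcal O_2$ \cite{Cun}.

On $\H_R^2$ put $\hat G(f)=G(f)\oplus\epsilon G(f)$ and $\hat Q=\hat G(1)$, with grading $\Gamma\oplus\epsilon\Gamma$ in the even case. The representations
\[
y=x_{\rho_1}\oplus x_{\rho_2},\qquad y'=x_{\sigma_1}\oplus x_{\sigma_2}
\]
have JLO cocycles $\tau=\tau_{\rho_1}+\epsilon\tau_{\rho_2}$ and $\tau'=\tau_{\sigma_1}+\epsilon\tau_{\sigma_2}$. Let $v$ be the given equivalence, so that $y'=vyv^*$. Choose $I_0\Subset I$ containing $-1$ and the closures of the four localization intervals. Then $v$ commutes with $\B(I_0')$ and with $a\oplus\epsilon a$. Since $\A(I_0')=\B(I_0')+\B(I_0')a$, it commutes with $\hat G(f)$ for all real $f$ supported in $I_0'$.

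Choose $I_0\Subset I_1\Subset I$, and let $\varphi$ be as in Lemma \ref{lem:control}. Take a smooth Cuntz pair $t_1,t_2$ localized in a subinterval of $I_1\setminus\bar I_0$. On $(\H_R^2)^3$, where $v$ and $\hat G(f)$ act diagonally, define
\[
\Phi=\begin{pmatrix}0&t_1&t_2\\t_1^*&0&0\\t_2^*&0&0\end{pmatrix},\qquad
q_s=e^{is\Phi}\begin{pmatrix}1&0&0\\0&0&0\\0&0&0\end{pmatrix}e^{-is\Phi},\qquad
v_s=vq_s+q_s^\perp,
\]
with $q_s^\perp=1-q_s$. The operator $\Phi$ is a selfadjoint unitary, and $q_{\pi/2}=q_0^\perp$. The projections $q_s$ commute with $v$, so $v_s$ is unitary. Put $Y=y\oplus y\oplus y$, $Y'=y'\oplus y'\oplus y'$ and
\begin{equation}\label{eq:path}
\pi_s(x)=v_sYv_s^*=q_sY'q_s+q_s^\perp Yq_s^\perp+q_sY'q_s^\perp v+q_s^\perp Yq_sv^* .
\end{equation}
This is a trigonometric polynomial in $s$, with $\pi_0=y'\oplus y\oplus y$ and $\pi_{\pi/2}=y\oplus y'\oplus y'$.

We claim that $[\hat Q,\pi_s(x)]$ is controlled. The entries of $q_s$ lie in $\mathcal N$. By \eqref{eq:path},
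\[
\pi_s(x)-Y=q_s(Y'-Y)q_s+[Y,q_s](q_s^\perp-q_s)-[Y',q_s]q_s^\perp v+[Y,q_s]q_sv^* .
\]
Lemma \ref{lem:control} shows that $\hat G(\varphi)(\pi_s(x)-Y)$ is controlled. Replacing $x$ by $x^*$ and taking adjoints, so is $(\pi_s(x)-Y)\hat G(\varphi)$. Since $[\hat G(\varphi),Y]$ is controlled, so is $[\hat G(\varphi),\pi_s(x)]$.

Next, $[\hat G(1-\varphi),Y]=[\hat Q,Y]-[\hat G(\varphi),Y]$ is controlled. The bound extends from the core $\D^6$ to the domain of the selfadjoint operator $\hat G(1-\varphi)$. This operator commutes with $v$ and with $t_1,t_2$, hence with $v_s$. So $[\hat G(1-\varphi),\pi_s(x)]$ is controlled as well, and the claim follows.

Lemma \ref{lem:homotopy} now gives $[\tau']+2[\tau]=[\tau]+2[\tau']$, that is, $[\tau]=[\tau']$.
\end{proof}

As a first consequence, some regularity of the representatives is needed if anything is to be separated.

\begin{proposition}\label{prop:collapse}
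For $\Delta=\Delta^{\rm all}$, all the classes $[\tau_\rho]\in HE^*(\AA_\Delta)$ coincide.
\end{proposition}

\begin{proof}
Given $\rho,\sigma$, let $\mu\in\Delta^{\rm all}$ be a direct sum of countably infinitely many copies of each. Then $\rho\oplus\mu\simeq\sigma\oplus\mu$ through a unitary in $M_2(\B(I))$. Proposition \ref{prop:equal} gives $[\tau_\rho]+[\tau_\mu]=[\tau_\sigma]+[\tau_\mu]$.
\end{proof}

\section{Pairing with K-theory and classification of the cocycles}\label{sec:pair}

In this section $\Delta=\Delta^\infty$. For an irreducible representation $\nu$, we identify $B(\H_\nu)$ with the corresponding central summand of $W^*(\B)$.

\begin{lemma}\label{lem:discrete}
For $\rho\in\Delta^\infty$, the representation $\pi_R\rho$ is a direct sum of irreducible ones with finite multiplicities.
\end{lemma}

\begin{proof}
Since $\D_{\pi_R\rho}=\D$, the closed graph theorem shows that $(1+L_0^{\pi_R})(1+L_0^{\pi_R\rho})^{-n}$ is bounded for some $n$. So $L_0^{\pi_R\rho}$ has compact resolvent. Its spectral projections $P_E$ have finite rank, lie in $\pi_R\rho(W^*(\B))$ and increase to $1$. This von Neumann algebra is therefore a direct sum of type I factors of finite multiplicity.
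\end{proof}

\subsection*{Even case}

For graded $\pi_R$ the \emph{signed multiplicity} of $\nu$ is
\[
m_\nu(\rho)=\dim\Hom(\nu,\pi_{R,+}\rho)-\dim\Hom(\nu,\pi_{R,-}\rho).
\]
As in \cite{CHL,CCHW}, we detect it with finite-rank projections. Let $p_\nu\in B(\H_\nu)\subset W^*(\B)$ be the projection onto a unit vector $\xi\in\D_\nu$.

\begin{theorem}\label{th:even}
Let $\pi_R$ be graded and $\rho,\sigma\in\Delta^\infty$.
\begin{itemize}
\item[$(1)$] For every sector $\nu$ we have $p_\nu\in\AA_{\Delta^\infty}$ and $\tau_\rho(p_\nu)=m_\nu(\rho)$.
\item[$(2)$] $[\tau_\rho]=[\tau_\sigma]$ in $HE^e(\AA_{\Delta^\infty})$ if and only if $m_\nu(\rho)=m_\nu(\sigma)$ for all $\nu$.
\end{itemize}
\end{theorem}

\begin{proof}
(1) The range of $\pi_R\rho(p_\nu)$ consists of the vectors $T\xi$ with $T\in\Hom(\nu,\pi_R\rho)$. It is finite-dimensional and lies in $\D_{\pi_R\rho}=\D$. So the projection lies in $\dom\delta$. The index in \eqref{eq:index} is the difference of the dimensions of the even and odd parts of this range.

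(2) Necessity follows from (1). Conversely, if the signed multiplicities agree, then Lemma \ref{lem:discrete} gives a unitary equivalence
\[
v_+:\ \pi_{R,+}\rho\oplus\pi_{R,-}\sigma\ \to\ \pi_{R,+}\sigma\oplus\pi_{R,-}\rho .
\]
These are the even parts of $R_+(\rho)\oplus R_-(\sigma)$ and $R_+(\sigma)\oplus R_-(\rho)$. With $\hat a=a\oplus(-a)$, the operator $v_+\oplus\hat av_+\hat a$ is an equivalence of the two graded covariant pairs. Proposition \ref{prop:equal} gives $[\tau_\rho]-[\tau_\sigma]=[\tau_\sigma]-[\tau_\rho]$. Since $HE^e$ is a complex vector space, the two classes are equal.
\end{proof}

\subsection*{Odd case}

Let $\pi_R$ be ungraded. If $\nu\not\simeq\nu\hg$ we put $m_\nu(\rho)=0$. If $\nu\simeq\nu\hg$, there are exactly two covariant pairs $(\nu,\pm a_\nu)$, and we fix the choice of $a_\nu$. The map $T\mapsto\pi_R(a)Ta_\nu$ is a selfadjoint unitary on $\Hom(\nu,\pi_R\rho)$. Its trace is the \emph{signed multiplicity} $m_\nu(\rho)$.

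An \emph{embedding of sign} $\epsilon$ is an isometry $T\in\Hom(\nu,\pi_R\rho)$, for some $\rho\in\Delta^\infty$, with $\pi_R(a)T=\epsilon Ta_\nu$. We need one unitary on $\H_\nu$ which shifts the spectrum of $Q$ under all embeddings at once. For this we localize the vectors of \cite[Constr.~5.5]{CHL} in $I'$.

\begin{construction}\label{con:shift}
Suppose that $\nu\simeq\nu\hg$ has an embedding. Fix a nonzero real $g\in C_c^\infty(I')$, and for $n\in\mathbb Z\setminus\{0\}$ put
\[
f_n=g\,e^{-in^2\theta},\qquad B_n=L(f_n)+\tfrac n2G(f_n).
\]

(1) We claim that for every nonzero $\psi\in\D$, every $m\ge0$ and large $|n|$,
\begin{equation}\label{eq:quasi}
\|(L_0-n^2)^mB_n\psi\|+\|(L_0-n^2)^m(Q-n)B_n\psi\|\le C_m|n|^3,\qquad\|B_n\psi\|\ge C^{-1}|n|^3,
\end{equation}
with constants depending on $\psi$.

We have $L(f_n)=\sum_j\hat g(j)L_{j-n^2}$ and $(L_0-n^2)L_{j-n^2}=L_{j-n^2}(L_0+j)$, and likewise for $G$. By \eqref{eq:eb} and the rapid decay of $\hat g$,
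\[
\|(L_0-n^2)^mL(f_n)\psi\|=O(|n|^3),\qquad\|(L_0-n^2)^mG(f_n)\psi\|=O(n^2).
\]
The upper bounds in \eqref{eq:quasi} follow, since \eqref{eq:svir} gives
\[
(Q-n)B_n=B_{-n}Q+\tfrac i2G(g'e^{-in^2\theta})-\tfrac{cn}{24}\hat g(n^2).
\]
The same estimates hold for $\bar f_n$ with $L_0+n^2$ in place of $L_0-n^2$. As $L_0\ge0$, the vectors $L(\bar f_n)\psi$ and $G(\bar f_n)\psi$ decay faster than any power of $|n|$. Hence, by \eqref{eq:svir},
\begin{align*}
\|L(f_n)\psi\|^2&\ge\langle\psi,[L(\bar f_n),L(f_n)]\psi\rangle=\tfrac c{12}\,n^6\,\|\psi\|^2\textstyle\sum_j|\hat g(j)|^2+O(n^4),\\
\langle L(f_n)\psi,G(f_n)\psi\rangle&=\langle\psi,[L(\bar f_n),G(f_n)]\psi\rangle+o(1)=O(n^2).
\end{align*}
Expanding $\|B_n\psi\|^2$ gives the lower bound.

(2) Fix a unit vector $\xi\in\D_\nu$. Let $T,T'$ be embeddings of signs $\epsilon,\epsilon'$, possibly for different endomorphisms. The operator $T'T^*$ preserves $\D$, commutes with $\B(I')$, and commutes with $a$ up to the sign $\epsilon\epsilon'$. So it commutes with $L(f_n)$, and with $G(f_n)$ up to that sign. In other words, $T'T^*B_{\epsilon n}=B_{\epsilon'n}T'T^*$ on $\D$. Consequently $\xi_n=T^*B_{\epsilon n}T\xi$ does not depend on $T$, and
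\[
T\xi_n=B_{\epsilon n}T\xi\quad\text{for every embedding $T$ of sign $\epsilon$.}
\]

(3) Put $\zeta_n=T\xi_n/\|\xi_n\|$ and $r_n=(Q-\epsilon n)\zeta_n$. By \eqref{eq:quasi}, the sequences $(L_0-n^2)^m\zeta_n$ and $(L_0-n^2)^mr_n$ are bounded for each $m$. Using the symmetry of $L_0$ and $Q$, we get
\[
|\langle\zeta_n,\zeta_l\rangle|+|\langle r_n,r_l\rangle|\le\frac C{(n^2-l^2)^2}\quad(|n|\ne|l|),\qquad
|\langle\zeta_n,\zeta_{-n}\rangle|\le\frac C{|n|}.
\]
Let $\mathcal K=\ell^2(\{n:|n|\ge n_0\})$, and let $M$ be multiplication by $n$ on $\mathcal K$. Let $X:\mathcal K\to\H_\nu$ send the $n$-th basis vector to $\xi_n/\|\xi_n\|$. The Schur test, applied with one fixed $T$, lets us choose $n_0$ so that $\|X^*X-1\|\le1/2$. Applied to the $r_n$, it shows that $QTX-\epsilon TXM$ is bounded for every embedding $T$ of sign $\epsilon$.

It follows that $X^*X$ has a bounded commutator with $M$. By holomorphic functional calculus, so does $(X^*X)^{-1/2}$. The isometry $V=X(X^*X)^{-1/2}$ therefore has the property that
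\begin{equation}\label{eq:V}
QTV-\epsilon TVM\ \text{ is bounded for every embedding $T$ of sign $\epsilon$.}
\end{equation}

(4) Let $U$ be the unitary on $\mathcal K$ which moves each basis vector to the preceding one, so that $[M,U]$ is bounded. We define the unitary
\[
u_\nu=1+V(U-1)V^*\in W^*(\B).
\]
For all other sectors $\nu$ we put $u_\nu=1$.
\end{construction}

\begin{theorem}\label{th:odd}
Let $\pi_R$ be ungraded and $\rho,\sigma\in\Delta^\infty$.
\begin{itemize}
\item[$(1)$] For every sector $\nu$ we have $u_\nu\in\AA_{\Delta^\infty}$ and $\tau_\rho(u_\nu)=m_\nu(\rho)$.
\item[$(2)$] $[\tau_\rho]=[\tau_\sigma]$ in $HE^o(\AA_{\Delta^\infty})$ if and only if $m_\nu(\rho)=m_\nu(\sigma)$ for all $\nu$.
\end{itemize}
\end{theorem}

\begin{proof}
(1) We may assume that $\nu$ is as in Construction \ref{con:shift}. Choose an orthonormal basis $T_1,\dots,T_r$ of $\Hom(\nu,\pi_R\rho)$ consisting of embeddings, with signs $\epsilon_j$. On $\mathcal K^r$ put $\mathbf V=(T_1V,\dots,T_rV)$, $\mathbf M=\bigoplus\epsilon_jM$ and $\mathbf U=\bigoplus U$. Then $\mathbf V$ is an isometry and
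\[
\pi_R\rho(u_\nu)=1+\mathbf V(\mathbf U-1)\mathbf V^* .
\]
By \eqref{eq:V}, $Q\mathbf V-\mathbf V\mathbf M$ is bounded, so this unitary lies in $\dom\delta$.

Let $P=\chi_{[0,\infty)}(Q)$ and $\mathbf P=\chi_{[0,\infty)}(\mathbf M)$. The same boundedness shows that $P\mathbf V-\mathbf V\mathbf P$ has norm $O(1/|n|)$ on the basis vectors with label $n$. So it is Hilbert--Schmidt, and
\[
P\pi_R\rho(u_\nu)P+1-P=1+\mathbf V\mathbf P(\mathbf U-1)\mathbf P\mathbf V^*\quad\text{modulo compact operators.}
\]
Thus $\tau_\rho(u_\nu)=\ind(\mathbf{PUP})$. The compression of $U$ to the positive labels has index $1$, and its compression to the negative labels has index $-1$. Hence $\tau_\rho(u_\nu)=\sum_j\epsilon_j=m_\nu(\rho)$.

(2) Necessity follows from (1). For the converse we compare $R_+(\rho)\oplus R_-(\sigma)$ with $R_+(\sigma)\oplus R_-(\rho)$. The underlying representations are equivalent. If $\nu\not\simeq\nu\hg$, the selfadjoint unitary exchanges the isotypic components of $\nu$ and $\nu\hg$, so that part of the covariant pair is determined by the multiplicity of $\nu$. If $\nu\simeq\nu\hg$, the multiplicities of $(\nu,\pm a_\nu)$ in the two sums differ by $\pm(m_\nu(\rho)-m_\nu(\sigma))=0$. The two covariant pairs are therefore equivalent, and Proposition \ref{prop:equal} applies as in the even case.
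\end{proof}

If $\id\in\Delta\subset\Delta^\infty$, then $\AA_\Delta\supset\AA_{\Delta^\infty}$. So part (1) of both theorems, and the resulting separation, hold for every family of smooth endomorphisms.

\subsection*{Recovering the sectors}

For $\rho$ of finite statistical dimension, consider the element
\[
\langle\rho\rangle=[\rho]-[\rho\hg]
\]
of the fusion ring. For irreducible $\rho,\sigma$, the equality $\langle\rho\rangle=\langle\sigma\rangle$ means that either $[\rho]=[\sigma]$ or both sectors are fixed by $\hg$.

\begin{theorem}\label{th:sectors}
Let $\rho,\sigma\in\Delta^\infty$ have finite statistical dimension. If $\langle\rho\rangle=\langle\sigma\rangle$, then $[\tau_\rho]=[\tau_\sigma]$. Conversely, $\langle\rho\rangle=\langle\sigma\rangle$ holds in each of the following situations:
\begin{itemize}
\item[$(1)$] $[\tau_\rho]=[\tau_\sigma]$ for one $\pi_R$ which is graded with $d(\pi_{R,+})=1$, or ungraded with $d(\pi_R|_\B)=\sqrt2$;
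\item[$(2)$] $\B$ is completely rational, all irreducible Ramond representations satisfy the standing assumption, and $[\tau_\rho]=[\tau_\sigma]$ for each of them.
\end{itemize}
\end{theorem}

\begin{proof}
The family $m(\rho)=(m_\nu(\rho))_\nu$ depends additively on $[\rho]$. Let $a'$ be an odd unitary localized in an interval $J\Subset I\setminus\{-1\}$. It anticommutes with $a$, so $\pi_R(a')$ is an equivalence from $R_-(\rho)$ to $R_+(\Ad a'\circ\rho)$. Hence $m$ changes sign when $[\rho]$ is replaced by $[\rho\hg]$, and $2m(\rho)$ is a linear function of $\langle\rho\rangle$. Theorems \ref{th:even} and \ref{th:odd} give the first assertion.

(1) In the graded case $m(\rho)=[\pi_{R,+}]\langle\rho\rangle$, and $[\pi_{R,+}]$ is invertible. In the ungraded case $\pi_R\hg\simeq\pi_R$ and $d=\sqrt2$ force $[\bar\pi_R][\pi_R]=[\id]+[\hg]$. By Frobenius reciprocity, for irreducible $\lambda,\lambda'$,
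\[
\dim\Hom(\pi_R\lambda,\pi_R\lambda')=\dim\Hom(\lambda,\lambda')+\dim\Hom(\lambda,\lambda'\hg).
\]
So if $\lambda\not\simeq\lambda\hg$, then $\pi_R\lambda$ is irreducible and $m(\lambda)=\pm[\pi_R\lambda]$. Different orbits $\{[\lambda],[\lambda\hg]\}$ give different sectors $[\pi_R\lambda]$. In both cases $m(\rho)$ determines $\langle\rho\rangle$.

(2) The DHR category is modular \cite{KLM}. The characters $\chi_\mu(\lambda)=S_{\lambda\mu}/S_{0\mu}$ are distinct and separate the elements of the fusion ring. The sector $f=[\hg]$ has statistics phase $-1$. The monodromy with $f$ is a sign $q(\mu)$, multiplicative under fusion, and $S_{f\lambda,\mu}=q(\mu)S_{\lambda\mu}$. The sectors with $q=-1$ are those occurring in irreducible Ramond representations. They include the sectors fixed by $f$, which are the restrictions of the ungraded ones \cite[Sect.~4]{CKL}. Since $S$ is symmetric and invertible,
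\begin{equation}\label{eq:fixed}
S_{\lambda\mu}=0\ \text{ whenever }q(\lambda)=-1\quad\Longrightarrow\quad f\mu=\mu .
\end{equation}
Put $z=\langle\rho\rangle-\langle\sigma\rangle$. We show that $\chi_\mu(z)=0$ for every $\mu$. If $q(\mu)=1$, this follows from $fz=-z$ and $\chi_\mu(f)=1$.

Suppose that $q(\mu)=-1$ and $f\mu\ne\mu$. By \eqref{eq:fixed} there is $\lambda$ with $q(\lambda)=-1$ and $S_{\lambda\mu}\ne0$. Since $S_{f\lambda,\mu}=-S_{\lambda\mu}$, we have $f\lambda\ne\lambda$. Thus $\lambda=[\pi_{R,+}]$ for a graded Ramond representation. Theorem \ref{th:even} gives $\lambda z=0$, whence $\chi_\mu(z)=0$.

It remains to treat the sectors fixed by $f$. Let $\mathcal V$ be the complexified Grothendieck group of ungraded covariant pairs of finite statistical dimension. The fusion ring acts on it by $(\pi,a_\pi)\mapsto(\pi\lambda,a_\pi)$, with $\lambda$ localized in $I$. Take an interval $J\Supset I\cup J_a$. Localizing $\pi$ in $J$ and sending $a$ to $a_\pi$ identifies covariant pairs with morphisms $\A(J)\to\B(J)$. The action becomes composition with the $\alpha$-induced endomorphism which extends $\lambda$ and fixes $a$.

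By \cite[Thms.~5.7, 6.12]{BEK1} and \cite[Sect.~4]{BEK2}, the matrix $Z_{\lambda\mu}=\dim\Hom(\alpha_\lambda^+,\alpha_\mu^-)$ commutes with $S$ and with the diagonal matrix of statistics phases, and $\chi_\mu$ occurs in $\mathcal V$ with multiplicity $Z_{\mu\mu}$. Now $Z_{\lambda0}\le\dim\Hom(\lambda,\id\oplus\hg)$, and $Z_{f0}=0$ because the phases of $f$ and $\id$ differ. So $Z_{\lambda0}=\delta_{\lambda0}$, and
\[
S_{\mu0}=(SZ)_{\mu0}=(ZS)_{\mu0}\ge Z_{\mu\mu}S_{\mu0}.
\]
Hence $\mathcal V$ is multiplicity-free.

Let $\mathcal V^-$ be the invariant subspace spanned by the differences $(\nu,a_\nu)-(\nu,-a_\nu)$. Its dimension is the number of sectors fixed by $f$. A sector $\lambda$ with $q(\lambda)=-1$ annihilates it, because the components of $\nu\lambda$ have $q=1$ and so are not fixed. By \eqref{eq:fixed}, only characters $\chi_\mu$ with $f\mu=\mu$ occur in $\mathcal V^-$. As there are no multiplicities, all of them occur.

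The matrix entries of $[\rho]$ on $\mathcal V^-$ are the signed multiplicities $m_\nu(\rho)$ for the ungraded Ramond representations. By Theorem \ref{th:odd}, $[\rho]-[\sigma]$ annihilates $\mathcal V^-$, and hence so does $z$. Thus $\chi_\mu(z)=0$ for the fixed $\mu$ as well.
\end{proof}

\section{Examples from super-current algebra nets and super-Virasoro nets}\label{sec:ex}

\subsection*{Super-current algebra nets}

Let $\A=\A_{G_l}\otimes\mathcal F$ be the net of \cite[Sect.~6]{CHL}, the product of a loop group net and $\dim G$ free fermions. Let $\pi_R$ be the product of the vacuum representation and a Ramond representation $\pi_R^{\mathcal F}$. The spinor sectors of $\mathcal F^\gamma$ have dimension $1$ if $\dim G$ is even and $\sqrt2$ if it is odd \cite{Boc}. So Theorem \ref{th:sectors}(1) applies. Tensoring a sector of $\A_{G_l}$ with the vacuum sector of $\mathcal F^\gamma$ never gives a sector fixed by $\hg$. Hence
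\[
[\tau_\rho]=[\tau_\sigma]\iff[\rho]=[\sigma]
\]
for all $\rho,\sigma\in\Delta^\infty$ representing such sectors of finite statistical dimension. In \cite[Thm.~6.5]{CHL} this equivalence is proved for the automorphisms coming from the centre of $G$.

Other choices of $\pi_R$ show that the dimension condition in Theorem \ref{th:sectors}(1) cannot be omitted. Take $G=\mathrm{SU}(2)$, $l=2$ and $\pi_R=\pi_{1/2}\otimes\pi_R^{\mathcal F}$, and let $\rho\in\Delta^\infty$ represent the spin-one automorphism of $\A_{G_l}$. Fusion with spin one fixes spin one half \cite{Was}. The intertwiner acts on the first tensor factor, and we may choose $a$ in the second. So $R_+(\rho)\simeq R_+(\id)$, and $[\tau_\rho]=[\tau_{\id}]$ although $[\rho]\ne[\id]$. For an even example take $G=\mathrm{SU}(3)$, $l=3$ and the adjoint representation, which is fixed by the simple currents.

\subsection*{Super-Virasoro nets}

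For $c<3/2$ the even part of the super-Virasoro net is completely rational \cite{CKL}. Its irreducible Ramond representations come from irreducible lowest weight modules of the Ramond algebra, so they satisfy the trace-class condition. Theorem \ref{th:sectors}(2) therefore applies to the whole discrete series: the JLO classes of all Ramond representations determine every sector not fixed by $\hg$. By comparison, \cite[Prop.~6.7]{CHL} treats $c=1$ and separates seven sectors from the vacuum sector.

\end{document}
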